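\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\allowdisplaybreaks

\title[Higher-order dispersion managed solitons]{Dual variational methods for higher-order Dispersion Managed Solitons}
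\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional dispersion management equation
$$
 \lambda f-\dav f''=\int_\R \e{-\ii r\partial_x^2}\big[|\e{\ii r\partial_x^2}f|^{p-2}\e{\ii r\partial_x^2}f\big]\psi(r)\dd r,\qquad 2<p<6,
$$
has infinitely many geometrically distinct solitons if $\dav=0$, and any prescribed number of them if $\dav/\lambda>0$ is small enough. In the Kerr case $p=4$ we also prove the existence of the antisymmetric soliton known from optics. For $\dav=0$ both results extend to the Schr\"odinger equation without averaging, the second one for small phase shifts. The proof of multiplicity compares critical levels and Morse indices of a dual functional.
\end{abstract}

\maketitle

\section{Introduction}

Dispersion managed solitons are localized pulses in optical fibers whose dispersion changes sign periodically. The underlying model is
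\begin{equation}\label{eq:NLS}
 \ii\partial_t\Psi+(\dav+d(t))\partial_x^2\Psi+\gamma(t)|\Psi|^{p-2}\Psi=0\qquad(t,x\in\R),
\end{equation}
where $d$ and $\gamma\ge0$ have period $1$, the dispersion map $d$ has mean zero and $p=4$ is the Kerr nonlinearity. Put $D(t):=\int_0^td(s)\dd s$ and $U(t):=\e{\ii D(t)\partial_x^2}$. Averaging over one period, Gabitov and Turitsyn~\cite{GT} arrived at a nonlocal equation whose solitons are the nontrivial solutions $f\in L^2(\R)$ of
\begin{equation}\label{eq:GT}
 \lambda f-\dav f''=\int_0^1U(t)^{-1}\big[|U(t)f|^{p-2}U(t)f\big]\gamma(t)\dd t\qquad(\lambda>0).
\end{equation}
Ground states of~\eqref{eq:GT} were found by Zharnitsky, Grenier, Jones, Turitsyn~\cite{ZGJT} for $\dav>0$ and by Kunze~\cite{Kunze04} for $\dav=0$. General dispersion maps and nonlinearities were treated by Hundertmark, Lee~\cite{HL} and Choi, Hundertmark, Lee~\cite{CHL}. Exponential decay is the subject of~\cite{EHL,GH}.

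\medskip

Physicists have long been aware of further solitons. Par\'e and B\'elanger~\cite{PB} discovered an antisymmetric one numerically, other bound states of pulses were computed in~\cite{Maruta,Twin}, and Stratmann, Pagel, Mitschke~\cite{SPM} observed such ``soliton molecules'' in an experiment. Nothing of this kind happens for $d\equiv0$, $\dav>0$, where the soliton is unique up to symmetries. As far as we know, it has been open whether~\eqref{eq:GT} has any soliton besides its ground states. The closest result is due to Kunze~\cite{Kunze03}, who obtained infinitely many radial solutions of a planar version of~\eqref{eq:GT} with $\dav>0$. Radial symmetry restores compactness in the plane, but not on the line. Multibump constructions as in~\cite{CZR} are designed for discrete symmetry groups, whereas~\eqref{eq:GT} is invariant under all translations and, if $\dav=0$, under all frequency shifts.

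\medskip

Here we solve this multiplicity problem. We start from the method by which Mandel and Scheider~\cite{MS} constructed breathers of nonlinear wave equations, which builds on the duality principle of~\cite{BCN}. One inverts the linear part separately on each temporal Fourier mode, adds up the inverses by means of the Hausdorff-Young inequality, and looks for critical points of the resulting dual functional. In~\cite{MS} a decaying coefficient provides compactness. We have no such coefficient and use a counting argument instead. Finite-dimensional approximations of the dual functional have critical points with at least $n$ nonpositive directions at a level $O(\sqrt n)$. In the limit these break up into $O(\sqrt n)$ solitons, so one of the pieces inherits about $\sqrt n$ of those directions. Such a soliton must be large.

\medskip

In order to cover \eqref{eq:NLS} and~\eqref{eq:GT} at once, let $\T:=\R/\Z$ and let $X^s$ be the complex Lebesgue space $L^s(\T\times\R,\gamma(t)\dd t\dd x)$ with norm $\|\cdot\|_s$. Hilbert space norms and operator norms carry no index. For $k\in\Z$ we set
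$$
 T_kf:=\e{2\pi\ii kt}U(t)f,\qquad T_k^*v=\int_0^1\e{-2\pi\ii kt}U(t)^{-1}v(t)\,\gamma(t)\dd t .
$$
Given real numbers $m_k$ and $\eps\ge0$, we write $G_\eps:=(1-\eps\partial_x^2)^{-1}$ and study
\begin{equation}\label{eq:general}
 u=\sR_\eps\big[|u|^{p-2}u\big]\quad\text{in }X^p,\qquad\text{where }\sR_\eps:=\sum_{k\in\Z}m_kT_kG_\eps T_k^* .
\end{equation}
Our hypotheses read as follows.
\begin{itemize}
\item[(A1)] $d\in L^1(\T)$ is real with mean zero, $\gamma\in L^\infty(\T)$, $\gamma\ge0$, $\gamma\not\equiv0$, and the image of $\gamma(t)\dd t$ under $D:\T\to\R$ has a density $\psi\in L^q(\R)$ for some $q>\frac4{6-p}$.
\item[(A2)] $|m_k|\le C(1+|k|)^{-1}$ for all $k\in\Z$.
\item[(A3)] There is $\varphi\in L^\infty(\T)$ with $m_*:=\sum_km_k|\widehat{\gamma\varphi}(k)|^2>0$.
\end{itemize}
The condition on $\psi$ is the one under which ground states for $\dav=0$ are obtained in~\cite{CHL}. If $d$ changes sign finitely often and stays away from zero, then $\psi$ is bounded, so the usual piecewise constant maps are admissible. By (A1) and (A2) the series defining $\sR_\eps:X^{p'}\to X^p$ converges in norm, see Proposition~\ref{prop:operators}. Condition (A3) supplies positive directions of $\sR_\eps$, which may well be indefinite. We can now state our main result.

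\begin{thm}\label{thm:many}
Assume $2<p<6$ and (A1)--(A3). For every $L>0$ there are $L'>L$ and $\eps_0>0$ such that, for all $\eps\in[0,\eps_0]$, equation~\eqref{eq:general} has a solution with $L<\|u\|_p\le L'$. In particular, there is an unbounded sequence of solutions if $\eps=0$.
\end{thm}

These solutions need not have any symmetry. The antisymmetric soliton comes from a separate argument, which rests on the fact that the Wigner function of a non-Gaussian function takes negative values.

\begin{thm}\label{thm:odd}
Assume $p=4$ and (A1). There is $\delta_0>0$ such that~\eqref{eq:general} has a nontrivial solution which is odd in $x$ whenever $0\le\eps\le\delta_0$, $m_0>0$ and $|m_k|\le\delta_0m_0/|k|$ for $k\ne0$.
\end{thm}

The plan of the paper is as follows. Section~\ref{sec:App} translates the theorems into statements about \eqref{eq:GT} and~\eqref{eq:NLS} and describes their limits. In Section~\ref{sec:Proof} we set up the dual problem and deduce both theorems from Propositions~\ref{prop:operators}--\ref{prop:odd}. These are proved in Section~\ref{sec:Aux}.

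\section{Applications and Examples}\label{sec:App}

Throughout this section we assume $2<p<6$ and (A1).

\subsection{Solitons for vanishing average dispersion}

Phase rotations, translations, reflections and frequency shifts preserve both the pulse energy $\|f\|^2$ and $\|T_0f\|_p$. Solitons which differ in one of these quantities are therefore geometrically distinct.

\begin{cor}[Zero average dispersion]\label{cor:zero}
Let $\dav=0$. For every $\lambda>0$ equation~\eqref{eq:GT} has solutions $f_n\in L^2(\R)$ with $\|f_n\|\to\infty$. For every $E>0$ it has solutions $(f_n,\lambda_n)$ with $\|f_n\|^2=E$ and $0<\lambda_n\to0$. If $p=4$, there is a nontrivial odd solution for every $\lambda>0$.
\end{cor}

\begin{proof}
For later use we allow $\dav\ge0$. Take $\eps=\dav/\lambda$, $m_0=1$ and $m_k=0$ for $k\neq0$. Then (A2) holds, and so does (A3) with $\varphi=1$. If $u$ solves~\eqref{eq:general}, then
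\begin{equation}\label{eq:ftou}
 f:=\lambda^{\frac1{p-2}}G_\eps T_0^*[|u|^{p-2}u]\quad\text{satisfies}\quad T_0f=\lambda^{\frac1{p-2}}u .
\end{equation}
Hence $\lambda(1-\eps\partial_x^2)f=T_0^*[|T_0f|^{p-2}T_0f]$, which is~\eqref{eq:GT}. If $u$ is odd, so is $f$. For $\dav=0$ we have $\lambda\|f\|^2=\|T_0f\|_p^p$, so the first and the last claim follow from Theorems~\ref{thm:many} and~\ref{thm:odd}. The scaling $(f,\lambda)\mapsto(sf,s^{p-2}\lambda)$ gives the second one.
\end{proof}

\subsection{Solitons for positive average dispersion}

For fixed $\dav>0$ the number of solitons tends to infinity with the propagation constant $\lambda$.

\begin{cor}[Positive average dispersion]\label{cor:pos}
For every $N\in\N$ there is $\eps_N>0$ such that~\eqref{eq:GT} has at least $N$ geometrically distinct solutions in $H^2(\R)\setminus\{0\}$ whenever $0<\dav\le\eps_N\lambda$. If $p=4$ and $0<\dav\le\delta_0\lambda$, it has a nontrivial odd solution.
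\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:many} $N$ times, each time with $L$ equal to the previous $L'$. For small $\eps$ this gives $N$ solutions of~\eqref{eq:general} with different norms. Now use~\eqref{eq:ftou}, and Theorem~\ref{thm:odd} for the odd solution.
\end{proof}

\subsection{Higher-order solitons without averaging}

Let $\dav=0$. A soliton of~\eqref{eq:NLS} with phase shift $\theta$ is a nonzero $\Psi\in C(\R;L^2(\R))$ with $\Psi(t+1)=\e{\ii\theta}\Psi(t)$, $|\Psi|\in X^p$ and
\begin{equation}\label{eq:Duhamel}
 \Psi(t)=U(t)\Big(\Psi(0)+\ii\int_0^tU(s)^{-1}\big[|\Psi|^{p-2}\Psi\big](s)\gamma(s)\dd s\Big).
\end{equation}
The following variant of the $TT^*$ proof of Strichartz' inequality gives a meaning to this integral. For a bounded measurable kernel $K$ on $[0,1]^2$ put
$$
 \cT_Kv(t):=\int_0^1K(t,s)U(t)U(s)^{-1}v(s)\gamma(s)\dd s .
$$

\begin{lem}\label{lem:kernel}
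There are $\kappa\in[2,\infty)$ and $C>0$ such that
$$
 \|\cT_K\|_{X^{p'}\to X^p}\le C\sup_t\Big(\int_0^1\big(|K(t,s)|^\kappa+|K(s,t)|^\kappa\big)\gamma(s)\dd s\Big)^{1/\kappa}.
$$
In particular, $\|1_IT_k\|_{L^2(\R)\to X^p}\le C(\int_I\gamma)^{1/(2\kappa)}$ for measurable $I\subset[0,1]$.
\end{lem}

\begin{proof}
By the dispersive estimate, the $L^{p'}(\R)$--$L^p(\R)$ norm of $K(t,s)U(t)U(s)^{-1}$ is at most a constant times
$$
 k(t,s):=|K(t,s)|\,|D(t)-D(s)|^{\frac1p-\frac12}.
$$
By (A1) we can choose $\frac{p-2}4<\alpha<1-\frac1q$. Since $\psi\in L^q$ has compact support,
$$
 \sup_t\int_0^1|D(t)-D(s)|^{-\alpha}\gamma(s)\dd s=\sup_t\int_\R|D(t)-r|^{-\alpha}\psi(r)\dd r<\infty .
$$
So for large $\kappa$, H\"older's inequality bounds the $L^{p/2}(\gamma)$-norms of $k(t,\cdot)$ and $k(\cdot,s)$ by the right-hand side of the claim. Young's inequality for integral operators then gives the same bound for $k$ as an operator from $L^{p'}(\gamma)$ to $L^p(\gamma)$. For the last assertion take $K(t,s)=1_I(t)1_I(s)$, so that $\cT_K=(1_IT_0)(1_IT_0)^*$.
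\end{proof}

\begin{cor}[The equation without averaging]\label{cor:full}
Let $\dav=0$. For every $\theta\in(0,2\pi)$ equation~\eqref{eq:NLS} has solitons $\Psi_n$ with phase shift $\theta$ and $\|\Psi_n(0)\|\to\infty$. If $p=4$ and $\theta>0$ is small, it has a soliton with phase shift $\theta$ which is odd in $x$.
\end{cor}

\begin{proof}
Take $\eps=0$ and $m_k=(\theta+2\pi k)^{-1}$. Then (A2) holds, and the hypothesis of Theorem~\ref{thm:odd} holds for small $\theta$. To check (A3), let $\Gamma:=\int_0^1\gamma$ and $\varphi(t):=\exp\big(\ii\theta(\Gamma^{-1}\int_0^t\gamma-t)\big)$. This function is periodic and $(\theta-\ii\partial_t)\varphi=\theta\Gamma^{-1}\gamma\varphi$. Thus $m_k\widehat{\gamma\varphi}(k)=\Gamma\theta^{-1}\hat\varphi(k)$, and Parseval's identity gives $m_*=\Gamma^2/\theta>0$.

Let $u\neq 0$ solve~\eqref{eq:general} and put
$$
 v:=|u|^{p-2}u,\qquad N(t):=\ii\int_0^t\e{\ii\theta s}U(s)^{-1}v(s)\gamma(s)\dd s,\qquad w(t):=\frac{N(1)}{\e{\ii\theta}-1}+N(t).
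$$
Lemma~\ref{lem:kernel} gives $w\in C(\R;L^2(\R))$. From $N(t+1)=N(1)+\e{\ii\theta}N(t)$ we see that $\tilde w:=\e{-\ii\theta t}w$ is periodic. It satisfies $(\theta-\ii\partial_t)\tilde w=\gamma U^{-1}v$ weakly, so its Fourier coefficients are $m_kT_k^*v$. Hence $U\tilde w=\sR_0v=u$ in $X^p$, and $\Psi:=Uw$ solves~\eqref{eq:Duhamel}. It is odd in $x$ if $u$ is.

It remains to bound $\|u\|_p$ in terms of $\|\Psi(0)\|$. For $t\in[0,1]$ we have
$$
 \|w(t)\|^2-\|w(0)\|^2=2\Real\int_0^t\int_\R\ii\e{\ii\theta s}v\,\overline{Uw}\,\gamma\dd x\dd s=0 .
$$
The first equality is clear for smooth compactly supported $v$ and extends to $v\in X^{p'}$ by Lemma~\ref{lem:kernel}. Now split $[0,1]$ into intervals $I$ with $\|1_Iu\|_p=\eta$, except for a last one where this norm may be smaller. On each of the former, \eqref{eq:Duhamel} and Lemma~\ref{lem:kernel} give
$$
 \eta\le C|I|^{1/(2\kappa)}\|\Psi(0)\|+C\eta^{p-1}.
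$$
For a small fixed $\eta$ it follows that $|I|\ge c\|\Psi(0)\|^{-2\kappa}$. Therefore $\|u\|_p^p\le C(1+\|\Psi(0)\|^{2\kappa})$, and Theorem~\ref{thm:many} completes the proof.
\end{proof}

\subsection{Generalizations and open questions}

\begin{itemize}
\item \textbf{(Negative $\gamma$)} Complex conjugation turns $(d,\gamma)$ into $(-d,-\gamma)$. So Corollaries~\ref{cor:zero} and~\ref{cor:full} hold for $\gamma\le0$ once the signs of $\lambda$ and $\theta$ are reversed.
\item \textbf{(Smooth maps)} For $d(t)=\cos(2\pi t)$ and $\gamma=1$ we have $\psi\in L^q$ exactly for $q<2$. This map is covered for $p<4$, but not in the Kerr case.
\item \textbf{(Nonzero average)} We do not know whether the number of solitons in Corollary~\ref{cor:pos} is finite. We make no claim about~\eqref{eq:NLS} with $\dav\ne0$, where pulses are expected to lose energy by radiation~\cite{PY}.
\item \textbf{(Shape and stability)} It remains open whether infinitely many solitons are even or odd, and whether the antisymmetric soliton is stable.
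\end{itemize}

\section{Proof of Theorems~\ref{thm:many} and~\ref{thm:odd}}\label{sec:Proof}

From now on we assume $2<p<6$, (A1) and (A2). All spaces are regarded as real vector spaces, dimensions are real, and $\langle\cdot,\cdot\rangle$ is the real part of the usual pairing. In terms of the dual variable $v=|u|^{p-2}u$, equation~\eqref{eq:general} says that $v$ is a critical point of
$$
 J(v):=\frac1{p'}\|v\|_{p'}^{p'}-\frac12\langle\sR_\eps v,v\rangle .
$$
The Palais-Smale condition fails because of the Weyl operators
$$
 (W_zf)(x):=\e{\ii b(x-a/2)}f(x-a),\qquad z=(a,b)\in\R^2 .
$$
They are unitary, depend strongly continuously on $z$ and tend weakly to $0$ as $|z|\to\infty$. Moreover $W_z^{-1}=W_{-z}$, the product $W_zW_{z'}$ equals $W_{z+z'}$ up to a phase, and $\e{\ii r\partial_x^2}W_{(a,b)}=W_{(a+2rb,b)}\e{\ii r\partial_x^2}$. Hence
$$
 (\cW_zu)(t):=W_{(a+2bD(t),b)}u(t)
$$
is an isometry of every $X^s$ which commutes with $u\mapsto|u|^{p-2}u$ and satisfies $\cW_zT_k=T_kW_z$.

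We collect the Fourier modes in $\cH:=\ell^2(\Z;L^2(\R))$, on which $W_z$ acts componentwise, and define
$$
 Ag:=\sum_k|m_k|^{1/2}T_kg_k,\qquad S_\eps g:=(\sgn(m_k)G_\eps g_k)_k,\qquad B(y):=A^*|y|^{p-2}A .
$$
Then $\sR_\eps=AS_\eps A^*$, where $S_\eps$ is selfadjoint with $\|S_\eps\|\le1$. Furthermore
\begin{equation}\label{eq:covariance}
 AW_z=\cW_zA,\qquad A^*\cW_z=W_zA^*,\qquad B(\cW_zy)=W_zB(y)W_z^{-1}.
\end{equation}
Part~(i) of our first proposition is the counterpart of the summation over modes in~\cite{MS}. Part~(iii) plays the role of the nonvanishing theorem of Ev\'equoz and Weth~\cite{EW}.

\begin{prop}\label{prop:operators}\leavevmode
\begin{itemize}
\item[(i)] The series defining $A:\cH\to X^p$ converges in operator norm, and $\|A\|^2\le C\|(m_k)\|_{\ell^{\kappa'}}$ with $C$ independent of $(m_k)$.
\item[(ii)] For $V\in X^{2p/(p-2)}$ the operator $VA:\cH\to X^2$ is compact. In particular, $B(y)$ is compact for $y\in X^p$.
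\item[(iii)] For $\delta,\Lambda>0$ there is $\eta>0$ with the following property. If $\|g_j\|\le\Lambda$ and $\|Ag_j\|_p\ge\delta$, then there are $z_j\in\R^2$ such that, along a subsequence, $W_{z_j}^{-1}g_j\wto g$ with $\|g\|\ge\eta$.
\end{itemize}
\end{prop}

Next we cut off in phase space. The cut-off has to vary slowly, so that a pulse sees it as a constant wherever it is located. Let $H:=-\partial_x^2+x^2$, whose eigenfunctions are the Hermite functions $h_0,h_1,\ldots$ Put $\chi(s):=(1-s)_+$ and
$$
 \Pi_jg:=\big(1_{|k|\le j}\,\chi(H/j)g_k\big)_k\qquad(j\in\N).
$$
These are selfadjoint contractions of finite rank which tend strongly to the identity. The approximate problems are
\begin{equation}\label{eq:approx}
 y_j=Ag_j,\qquad g_j=\Pi_jS_\eps\Pi_jA^*\big[|y_j|^{p-2}y_j\big].
\end{equation}
For a compact operator $B\ge0$ on $\cH$ and $s>0$, let $\nu(B,s)$ be the number of its eigenvalues in $[s,\infty)$. This is the largest dimension of a subspace on which $\langle Bg,g\rangle\ge s\|g\|^2$. It serves as a substitute for the Morse index. Lower bounds for indices of minimax critical points go back to Bahri and Lions~\cite{BL}. They were combined with compact approximations in~\cite{DS}, where, unlike here, the approximate solutions converge strongly.

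\begin{prop}\label{prop:approx}
Assume (A3). There is $C_1>0$ with the following property. For every $n\in\N$ there are $\eps(n)>0$ and $j(n)$ such that, for $0\le\eps\le\eps(n)$ and $j\ge j(n)$, problem~\eqref{eq:approx} has a solution with
$$
 \|y_j\|_p^p\le C_1\sqrt n\qquad\text{and}\qquad\nu\big(\Pi_jB(y_j)\Pi_j,\tfrac15\big)\ge n .
$$
\end{prop}

Let $(g_j)$ be bounded in $\cH$. Subsequences always keep their original indices $j$. A \emph{profile} of $(g_j)$ is a triple $(g,(z_j),c)$ such that
$$
 W_{z_j}^{-1}g_j\wto g\ne0\qquad\text{and}\qquad\chi(|z_j|^2/j)\to c\in[0,1].
$$
Profiles $(g^l,(z_j^l),c_l)$, $l=1,\ldots,M$, are \emph{separated} if $|z_j^l-z_j^{l'}|\to\infty$ for $l\ne l'$.

\begin{prop}\label{prop:split}
Let $(g_j)$ be bounded in $\cH$.
\begin{itemize}
\item[(i)] Separated profiles satisfy $\sum_l\|Ag^l\|_p^p\le\liminf_j\|Ag_j\|_p^p$.
\item[(ii)] Given $s>0$, some subsequence has $M\ge0$ separated profiles such that, for large $j$,
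\begin{align*}
 \nu\big(\Pi_jB(Ag_j)\Pi_j,s\big)&\le\sum_{l=1}^M\nu\big(c_l^2B(Ag^l),\tfrac s{32}\big),\\
 \nu\big(B(Ag_j),s\big)&\le\sum_{l=1}^M\nu\big(B(Ag^l),\tfrac s{32}\big).
\end{align*}
\end{itemize}
\end{prop}

\begin{prop}\label{prop:limit}
Fix $\eps\ge0$ and let $(g,(z_j),c)$ be a profile of a bounded sequence $(g_j)$ of solutions of~\eqref{eq:approx}. Then $u:=c^{2/(p-2)}\cW_\zeta Ag$ is a nontrivial solution of~\eqref{eq:general} for some $\zeta\in\R^2$. If $z_j=0$ for all $j$, one may take $\zeta=0$.
\end{prop}

The last ingredient is needed for Theorem~\ref{thm:odd} only.

\begin{prop}\label{prop:odd}
Let $p=4$. There is an odd $f\in L^2(\R)$ with $\|f\|=1$ and $\|T_0f\|_4^4>\frac12\|T_0\|^4$.
\end{prop}

\noindent\textbf{Proof of Theorem~\ref{thm:many}.}
A solution $u$ of~\eqref{eq:general} has the form $u=Ag$ with $\|g\|\le\|A\|\|u\|_p^{p-1}$. This has two consequences, both uniform in $\eps$. First, nontrivial solutions satisfy
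$$
 \|u\|_p^p\ge a_0:=\|A\|^{-2p/(p-2)}.
$$
Second, there is $\nu_L<\infty$ such that
\begin{equation}\label{eq:nuL}
 \nu\big(B(u),\tfrac1{160}\big)\le\nu_L\quad\text{for all solutions with }\|u\|_p\le L .
\end{equation}
Otherwise $\nu(B(Ag_j),\frac1{160})\to\infty$ for a bounded sequence $(g_j)$, contrary to the second inequality in Proposition~\ref{prop:split}~(ii).

Choose $n$ with $a_0\sqrt n>C_1\nu_L$ and let $0\le\eps\le\eps_0:=\eps(n)$. Take $y_j=Ag_j$ from Proposition~\ref{prop:approx}. By~\eqref{eq:approx} the sequence $(g_j)$ is bounded. Proposition~\ref{prop:split}~(ii) with $s=\frac15$ provides $M$ profiles, and Proposition~\ref{prop:limit} turns them into nontrivial solutions $u^1,\ldots,u^M$. By~\eqref{eq:covariance} the operator $B(u^l)$ is unitarily equivalent to $c_l^2B(Ag^l)$, and $\|u^l\|_p\le\|Ag^l\|_p$. Thus
$$
 n\le\sum_{l=1}^M\nu\big(B(u^l),\tfrac1{160}\big),\qquad Ma_0\le\sum_{l=1}^M\|u^l\|_p^p\le C_1\sqrt n .
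$$
So $M\ge1$, and for some $l$
$$
 \nu\big(B(u^l),\tfrac1{160}\big)\ge\frac nM\ge\frac{a_0\sqrt n}{C_1}>\nu_L .
$$
In view of~\eqref{eq:nuL} we conclude $L<\|u^l\|_p\le L':=(C_1\sqrt n)^{1/p}$. \hfill$\square$

\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:odd}.}
Rescaling $u$ we may assume $m_0=1$. Let $\mu$ be the supremum of $\langle\sR_\eps v,v\rangle$ over $\|v\|_{4/3}\le1$, and let $\mu_{\rm odd}$ be the supremum over odd such $v$. With $f$ from Proposition~\ref{prop:odd}, the function $v_0:=|T_0f|^2T_0f/\|T_0f\|_4^3$ is odd, has norm $1$ and satisfies
$$
 \|T_0^*v_0\|^2\ge\|T_0f\|_4^2>2^{-1/2}\|T_0\|^2 .
$$
Proposition~\ref{prop:operators}~(i), applied to the modes $k\ne0$, gives $\|\sR_\eps-T_0G_\eps T_0^*\|\le C\delta_0$. Moreover $0\le G_\eps\le1$, and $G_\eps$ tends strongly to the identity as $\eps\to0$. For small $\delta_0$ we therefore have $\mu_{\rm odd}>2^{-1/2}\mu>0$. A nontrivial solution of~\eqref{eq:general} satisfies $\|u\|_4^4\le\mu\|u\|_4^6$, so
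\begin{equation}\label{eq:gap}
 2\|u\|_4^4\ge2\mu^{-2}>\mu_{\rm odd}^{-2}.
\end{equation}

The reflection $\cP$ in $x$ commutes with $A$, $S_\eps$ and $\Pi_j$. The form $\langle A\Pi_jS_\eps\Pi_jA^*v,v\rangle$ has finite rank. It thus attains its maximum $\mu_j\le\|A\|^2$ over the odd functions in the unit ball of $X^{4/3}$, and $\liminf_j\mu_j\ge\mu_{\rm odd}$. For large $j$ a maximizer $v_j$ has norm $1$ and satisfies $A\Pi_jS_\eps\Pi_jA^*v_j=\mu_j|v_j|^{-2/3}v_j$, since both sides are odd. Hence $y_j:=\mu_j^{-1/2}|v_j|^{-2/3}v_j$ solves~\eqref{eq:approx} with odd $g_j$, and $\|y_j\|_4^4=\mu_j^{-2}$.

By Proposition~\ref{prop:operators}~(iii) a subsequence of $(g_j)$ has a profile $(g,(z_j),c)$. Since $\cP W_z=W_{-z}\cP$, also $(-\cP g,(-z_j),c)$ is a profile. If $|z_j|\to\infty$, the two are separated. Then Propositions~\ref{prop:split}~(i) and~\ref{prop:limit} yield a nontrivial solution with $2\|u\|_4^4\le\mu_{\rm odd}^{-2}$, contradicting~\eqref{eq:gap}. So $z_j\to z$ along a subsequence, and $g_j\wto W_zg\ne0$. This limit is odd. Proposition~\ref{prop:limit} with zero shifts shows that $AW_zg$ is a nontrivial odd solution. \hfill$\square$

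\section{Proofs of auxiliary results}\label{sec:Aux}

\subsection*{Proof of Proposition~\ref{prop:operators}}~

\smallskip
\underline{\textsc{Step} 1}: \textit{Proof of (i).}
For finite $F\subset\Z$ let $A_F$ be the sum over $k\in F$. Then $A_FA_F^*=\cT_K$ with $K(t,s)=\sum_{k\in F}|m_k|\e{2\pi\ii k(t-s)}$. Lemma~\ref{lem:kernel} and the Hausdorff-Young inequality give
$$
 \|A_F\|^2\le C\Big(\sum_{k\in F}|m_k|^{\kappa'}\Big)^{1/\kappa'}.
$$
Since $\kappa'>1$, the claim follows from (A2).

\smallskip
\underline{\textsc{Step} 2}: \textit{Proof of (ii).}
By Step~1 it suffices to treat $VT_0$. By H\"older's inequality and density we may assume that $V$ is bounded with bounded support. Let $K$ be the indicator function of $\{|D(t)-D(s)|\le\tau\}$. Then
$$
 (VT_0)(VT_0)^*=V\cT_K\overline V+V\cT_{1-K}\overline V .
$$
The first term tends to zero in norm as $\tau\to0$ by Lemma~\ref{lem:kernel}, because $\psi$ is integrable. The kernel of $\e{\ii r\partial_x^2}$ has modulus $|4\pi r|^{-1/2}$. So the second term has a bounded kernel with bounded support and is a Hilbert-Schmidt operator. Hence $VT_0$ is compact. Finally, $B(y)=(VA)^*(VA)$ for $V=|y|^{(p-2)/2}$.

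\smallskip
\underline{\textsc{Step} 3}: \textit{A quartic estimate.}
Estimates of this type appear in~\cite{Kunze04,HL}. Put $\rho:=\max|D|$, $\Sigma:=[-\rho,\rho]\times\R$ and $\cE f(r,x):=\e{\ii r\partial_x^2}f(x)$. Let $f_{[n]}$ be the part of $f$ with frequencies in $[n,n+1)$. We claim that for $0<\sigma\le1$
\begin{equation}\label{eq:quartic}
 \|f\|\le1,\quad\sup_{n\in\Z}\|f_{[n]}\|\le\sigma\qquad\Longrightarrow\qquad\|\cE f\|_{L^4(\Sigma)}^4\le C\sigma^{2/3}.
\end{equation}
By truncation we may assume that $\hat f$ is bounded with compact support. We have
$$
 \|\cE f(r)\|_{L^4(\R)}^4=\frac1{2\pi}\int_{\R^3}\e{-2\ii rab}\hat f(\xi)\overline{\hat f(\xi+a)}\hat f(\xi+a+b)\overline{\hat f(\xi+b)}\dd\xi\dd a\dd b .
$$
Integration against $\e{-r^2}$ yields
\begin{align*}
 \|\cE f\|^4_{L^4(\Sigma)}&\le C\int_{\R^2}\e{-a^2b^2}\Phi(a,b)\dd a\dd b,\\
 \Phi(a,b)&:=\int_\R|\hat f(\xi)\hat f(\xi+a)\hat f(\xi+b)\hat f(\xi+a+b)|\dd\xi .
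\end{align*}
For all $a$ and $R\ge1$ the Cauchy-Schwarz inequality gives $\int_\R\Phi\dd b\le1$ and $\int_{|b|\le R}\Phi\dd b\le(2R+2)\sigma^2$. So the region $|b|>R$ contributes at most $\int_\R\e{-a^2R^2}\dd a=\sqrt\pi/R$, and by symmetry so does $|a|>R$. The remaining square contributes at most $2R(2R+2)\sigma^2$. The choice $R=\sigma^{-2/3}$ proves~\eqref{eq:quartic}.

\smallskip
\underline{\textsc{Step} 4}: \textit{Proof of (iii).}
We may assume $\Lambda=1$. Let $\|g\|\le1$ and $\|Ag\|_p\ge\delta$. The numbers $k_0$ and $\delta_i>0$ below do not depend on $g$. By Step~1 some component $f=g_k$ with $|k|\le k_0$ satisfies $\|T_0f\|_p\ge\delta_1$. Lemma~\ref{lem:kernel} with $I=\{t:\psi(D(t))>R\}$ gives
$$
 \|T_0f\|_p^p\le C\Big(\int_{\{\psi>R\}}\psi\Big)^{p/(2\kappa)}+R\,\|\cE f\|_{L^p(\Sigma)}^p .
$$
Taking $R$ large we get $\|\cE f\|_{L^p(\Sigma)}\ge\delta_2$. Now $\cE f$ is bounded in $L^2(\Sigma)$, and in $L^6(\Sigma)$ by Strichartz' inequality $\|\cE f\|_{L^6(\R^2)}\le C\|f\|$, see~\cite{Caz}. So H\"older's inequality gives $\|\cE f\|_{L^4(\Sigma)}\ge\delta_3$.

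Choose $\sigma$ so small that the bound in~\eqref{eq:quartic} is at most $(\delta_3/2)^4$, and apply it to the sum of those $f_{[n]}$ whose norm is at most $\sigma$. At most $\sigma^{-2}$ pieces remain, so one of them has $\|\cE f_{[n]}\|_{L^4(\Sigma)}\ge\sigma^2\delta_3/2$. Since $\|\cE f_{[n]}\|_{L^4(\Sigma)}^4\le2\rho\sup_\Sigma|\cE f_{[n]}|^2$, there is $(r,x)\in\Sigma$ with $|\cE f_{[n]}(r,x)|\ge\delta_4$. Define unit vectors $e_r$ by $\hat e_r(\xi)=1_{[0,1)}(\xi)\e{\ii r\xi^2}$. With the complex inner product,
$$
 \sqrt{2\pi}\,|\cE f_{[n]}(r,x)|=|(W_z^{-1}f,e_r)|\qquad\text{for }z=(x-2rn,n).
$$
We apply this to each $g_j$. Along a subsequence, $k$ is constant, $e_{r_j}$ converges in $L^2(\R)$ and $W_{z_j}^{-1}g_j$ converges weakly. The weak limit has norm at least $\delta_4$. \hfill$\square$

\subsection*{Proof of Proposition~\ref{prop:approx}}~

\smallskip
\underline{\textsc{Step} 1}: \textit{The dual problem in finite dimensions.}
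Let $Y\subset X^p$ be the range of $A_j:=A\Pi_j$ and let $F(y):=\frac1p\|y\|_p^p$ on $Y$. This is a $C^2$ function with
\begin{equation}\label{eq:Hessian}
 \langle|y|^{p-2}\eta,\eta\rangle\le F''(y)[\eta,\eta]\le(p-1)\langle|y|^{p-2}\eta,\eta\rangle .
\end{equation}
A nonzero $y\in Y$ equals $U(t)w(t)$, where $w$ is a nonzero trigonometric polynomial with values in the span of finitely many $h_l$. So for all but finitely many $t$, the function $y(t,\cdot)$ is a nonzero polynomial times a Gaussian. Thus $y\ne0$ almost everywhere and $F''(y)$ is positive definite.

It follows that $F'$ is a $C^1$-diffeomorphism from $Y\setminus\{0\}$ onto $Y^*\setminus\{0\}$. If $\|\cdot\|_*$ denotes the dual norm, the Legendre transform $F^*(\ell)=\frac1{p'}\|\ell\|_*^{p'}$ is therefore $C^2$ away from $0$. For $\ell=F'(y)$ we have $\|\ell\|_*=\|y\|_p^{p-1}$, $(F^*)'(\ell)=y$ and $(F^*)''(\ell)=F''(y)^{-1}$, that is,
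\begin{equation}\label{eq:Legendre}
 (F^*)''(\ell)[h,h]=\max_{\eta\in Y}\big(2h(\eta)-F''(y)[\eta,\eta]\big).
\end{equation}
With the adjoint $A_j^*:Y^*\to\cH$ we put
$$
 Q(\ell):=\langle S_\eps A_j^*\ell,A_j^*\ell\rangle,\qquad\varrho(\ell):=Q(\ell)/\|\ell\|_*^2 .
$$
Then $F^*-\frac12Q$ is our approximation of $J$, and $\varrho$ is a $C^2$ function on the real projective space $\mathbb P(Y^*)$.

\smallskip
\underline{\textsc{Step} 2}: \textit{A test space of dimension $n$.}
Let $f$ lie in the real span of $h_0,\ldots,h_{n-1}$ and set $v:=\varphi(t)U(t)f$ with $\varphi$ from (A3). Let $\ell_f\in Y^*$ be the restriction of $\langle v,\cdot\rangle$ to $Y$. Since $T_k^*v=\widehat{\gamma\varphi}(k)f$,
$$
 Q(\ell_f)=\sum_{|k|\le j}m_k|\widehat{\gamma\varphi}(k)|^2\,\big\langle G_\eps\chi(H/j)f,\chi(H/j)f\big\rangle\ge\frac{m_*}2\|f\|^2
$$
for all such $f$, provided $j\ge j(n)$ and $\eps\le\eps(n)$. On the other hand,
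$$
 \|xU(t)f\|\le\|xf\|+2|D(t)|\|f'\|\le C\langle Hf,f\rangle^{1/2}\le C\sqrt n\,\|f\|.
$$
With $\beta:=\frac12-\frac1p$, H\"older's inequality and scaling give $\|\phi\|_{L^{p'}(\R)}\le C\|\phi\|^{1-\beta}\|x\phi\|^\beta$. Hence $\|\ell_f\|_*^2\le\|v\|_{p'}^2\le Cn^\beta\|f\|^2$. So the $\ell_f$ span a projective subspace $\mathbb P_0$ of dimension $n-1$ on which $\varrho\ge c_*n^{-\beta}$. Here $c_*>0$ is independent of $n,j,\eps$.

\smallskip
\underline{\textsc{Step} 3}: \textit{A critical point.}
Approximate $-\varrho$ in $C^2(\mathbb P(Y^*))$ by smooth Morse functions $\varrho_i$. Choose regular values $a_i>\max_{\mathbb P_0}\varrho_i$ with $\limsup_i a_i\le-c_*n^{-\beta}$. The class of $\mathbb P_0$ is nonzero in $H_{n-1}(\mathbb P(Y^*);\Z_2)$, hence also in $H_{n-1}(\{\varrho_i\le a_i\};\Z_2)$. By the Morse inequalities~\cite{Milnor}, this sublevel set contains a critical point of $\varrho_i$ of index $n-1$. In the limit we obtain a critical point $[\ell]$ of $\varrho$ with value $\mu\ge c_*n^{-\beta}$ at which the Hessian of $\varrho$ is nonnegative on a subspace of dimension $n-1$.

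Consequently $Q-\mu\|\cdot\|_*^2=(\varrho-\mu)\|\cdot\|_*^2$ has a critical point at $\ell$, and its Hessian there is nonnegative on an $n$-dimensional subspace $Z\subset Y^*$ containing $\ell$. Normalize $\ell$ by $\mu\|\ell\|_*^{2-p'}=1$. We have $\|\cdot\|_*^2=\omega\circ F^*$ with the convex function $\omega(s)=(p's)^{2/p'}$, and $\mu\,\omega'(F^*(\ell))=2$. Therefore
\begin{equation}\label{eq:firstsecond}
 \tfrac12Q'(\ell)=(F^*)'(\ell)=:y_j,\qquad Q(h)\ge(F^*)''(\ell)[h,h]\quad(h\in Z).
\end{equation}
Since $\ell=F'(y_j)$, the first identity is~\eqref{eq:approx}. Moreover $\|y_j\|_p^{p-2}=\|\ell\|_*^{2-p'}=\mu^{-1}$. As $\frac{\beta p}{p-2}=\frac12$, we get $\|y_j\|_p^p\le C_1\sqrt n$.

\smallskip
\underline{\textsc{Step} 4}: \textit{The eigenvalue count.}
Let $h\in Z\setminus\{0\}$ and $g:=A_j^*h$. By~\eqref{eq:firstsecond} we have $Q(h)>0$, so $g\ne0$. Thus $A_j^*Z$ has dimension $n$. Choosing $\eta=A_jg$ in~\eqref{eq:Legendre} we find
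$$
 \|g\|^2\ge Q(h)\ge2\|g\|^2-F''(y_j)[A_jg,A_jg].
$$
Together with~\eqref{eq:Hessian} and $p-1<5$ this gives $\langle\Pi_jB(y_j)\Pi_jg,g\rangle\ge\frac15\|g\|^2$ on $A_j^*Z$. \hfill$\square$

\subsection*{Proof of Proposition~\ref{prop:split}}~

\smallskip
\underline{\textsc{Step} 1}: \textit{The cut-off is locally constant.}
We show that
\begin{equation}\label{eq:cutoff}
 \chi(|z_j|^2/j)\to c\qquad\Longrightarrow\qquad W_{z_j}^{-1}\Pi_jW_{z_j}\to c\,\mathrm{Id}\quad\text{strongly}.
\end{equation}
We have $W_z^{-1}HW_z=H+2ax-2\ii b\partial_x+|z|^2$, and $|\chi(s)-\chi(s')|\le2|s-s'|/(1+s')$ for $s,s'\ge0$. For a Schwartz function $f$ the spectral theorem therefore gives
$$
 \big\|W_z^{-1}\chi(H/j)W_zf-\chi(|z|^2/j)f\big\|\le C_f\frac{1+|z|}{j+|z|^2}\le\frac{2C_f}{\sqrt j}.
$$
Now~\eqref{eq:cutoff} follows by density.

\smallskip
\underline{\textsc{Step} 2}: \textit{Proof of (i).}
Consider separated profiles and put $y_j:=Ag_j$, $y^l:=Ag^l$, $y_j^l:=\cW_{z_j^l}y^l$. We claim that there are pairwise disjoint sets $\Omega_j^1,\ldots,\Omega_j^M\subset\T\times\R$ with
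\begin{equation}\label{eq:disjoint}
 \|(1-1_{\Omega_j^l})y_j^l\|_p\to0\qquad(j\to\infty).
\end{equation}
Write $z_j^l=(a_j^l,b_j^l)$, fix $R>0$ and consider the strips $\{|x-a_j^l-2b_j^lD(t)|\le R\}$. If $(a,b)=z_j^l-z_j^{l'}$, the intersection of two strips has measure at most
$$
 2R\int_{\{|a+2br|\le2R\}}\psi(r)\dd r .
$$
This tends to zero as $|(a,b)|\to\infty$. Indeed, the domain of integration has length $2R/|b|$ if $b\neq0$, and it misses the support of $\psi$ if $|a|>2R+2|b|\max|D|$. Let $\Omega_j^l$ be the $l$-th strip minus all the others. Since $|y_j^l|$ and $|y^l|$ are equimeasurable, the upper limit of the norm in~\eqref{eq:disjoint} is at most $\|1_{|x|>R}\,y^l\|_p$. Letting $R=R_j\to\infty$ slowly enough proves~\eqref{eq:disjoint}.

From $\cW_{z_j^l}^{-1}y_j\wto y^l$ and~\eqref{eq:disjoint} we obtain
$$
 \|y^l\|_p^p=\lim_j\big\langle1_{\Omega_j^l}y_j,|y_j^l|^{p-2}y_j^l\big\rangle\le\|y^l\|_p^{p-1}\liminf_j\|1_{\Omega_j^l}y_j\|_p .
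$$
Since the sets are disjoint, (i) follows.

\smallskip
\underline{\textsc{Step} 3}: \textit{Extraction of profiles.}
We use the standard procedure, cf.~\cite{Gerard}. Fix $\delta>0$ with $16\|A\|^2\delta^{p-2}\le s/4$. Suppose that $M\ge0$ separated profiles have been found and put
$$
 r_j:=g_j-\sum_{l=1}^MW_{z_j^l}g^l .
$$
Separation implies $W_{z_j^l}^{-1}r_j\wto0$ for $l\le M$, as well as $\|r_j\|^2=\|g_j\|^2-\sum_l\|g^l\|^2+o(1)$.

If $\limsup_j\|Ar_j\|_p>\delta$, we apply Proposition~\ref{prop:operators}~(iii) with $\Lambda=1+\sup_j\|g_j\|$. Along a subsequence, $W_{z_j}^{-1}r_j\wto g$ with $\|g\|\ge\eta$, and $\chi(|z_j|^2/j)$ converges. If $z_j-z_j^l$ had a bounded subsequence, then $W_{z_j^l}^{-1}r_j\wto0$ would force $g=0$. So $|z_j-z_j^l|\to\infty$ for all $l$, whence $W_{z_j}^{-1}g_j\wto g$. We now have $M+1$ separated profiles. Since $M\eta^2\le\Lambda^2$, the process stops, and then $\limsup_j\|Ar_j\|_p\le\delta$.

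\smallskip
\underline{\textsc{Step} 4}: \textit{Proof of (ii).}
By Step~3 and~\eqref{eq:disjoint} we have $y_j=\sum_l1_{\Omega_j^l}y_j^l+\tilde r_j$ with $\limsup_j\|\tilde r_j\|_p\le\delta$. Since the sets are disjoint and $2^{p-2}\le16$,
$$
 |y_j|^{p-2}\le16\sum_l|y_j^l|^{p-2}+16|\tilde r_j|^{p-2}.
$$
Write $W_l:=W_{z_j^l}$. Then~\eqref{eq:covariance} and H\"older's inequality give
\begin{equation}\label{eq:Bbound}
 B(y_j)\le16\sum_lW_lB(y^l)W_l^{-1}+\frac s4+o(1).
\end{equation}
Because $B(y^l)$ is compact, \eqref{eq:cutoff} shows that $(W_l^{-1}\Pi_jW_l)B(y^l)(W_l^{-1}\Pi_jW_l)$ converges in norm to $B_l:=c_l^2B(y^l)$. Hence
\begin{equation}\label{eq:Bbound2}
 \Pi_jB(y_j)\Pi_j\le16\sum_lW_lB_lW_l^{-1}+\frac s4+o(1).
\end{equation}

Let $Z_l$ be the span of the eigenvectors of $B_l$ with eigenvalues at least $s/32$. Let $\tilde B_l$ be equal to $0$ on $Z_l$ and to $B_l$ on $Z_l^\perp$. The operator $\sum_lW_l\tilde B_lW_l^{-1}$ has the same norm as the matrix $(\tilde B_l^{1/2}W_l^{-1}W_{l'}\tilde B_{l'}^{1/2})_{l,l'}$ acting on $\cH^M$. Its off-diagonal entries tend to zero in norm, since the $\tilde B_l$ are compact and $W_l^{-1}W_{l'}\wto0$. So the norm is at most $s/32+o(1)$.

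If a unit vector $g$ is orthogonal to all $W_lZ_l$, then~\eqref{eq:Bbound2} yields
$$
 \langle\Pi_jB(y_j)\Pi_jg,g\rangle\le\frac s2+\frac s4+o(1)<s
$$
for large $j$, uniformly in $g$. Every subspace of dimension larger than $\sum_l\dim Z_l$ contains such a vector. This proves the first inequality in (ii). The second one follows in the same way from~\eqref{eq:Bbound}, with $B_l:=B(y^l)$. \hfill$\square$

\subsection*{Proof of Proposition~\ref{prop:limit}}~

\smallskip
Put $y:=Ag$ and $\tilde y_j:=\cW_{z_j}^{-1}y_j=AW_{z_j}^{-1}g_j$. By Proposition~\ref{prop:operators}~(ii) with $V=1_{|x|\le R}$, a subsequence of $(\tilde y_j)$ converges to $y$ almost everywhere. Being bounded in $X^{p'}$, the functions $|\tilde y_j|^{p-2}\tilde y_j$ then converge weakly to $|y|^{p-2}y$. By~\eqref{eq:approx} and~\eqref{eq:covariance},
$$
 W_{z_j}^{-1}g_j=\big(W_{z_j}^{-1}\Pi_jS_\eps\Pi_jW_{z_j}\big)A^*\big[|\tilde y_j|^{p-2}\tilde y_j\big].
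$$
With $z_j=(a_j,b_j)$, the operator $W_{z_j}^{-1}G_\eps W_{z_j}$ is the Fourier multiplier $(1+\eps(\xi+b_j)^2)^{-1}$. If $\eps>0$ and $|b_j|\to\infty$ along a subsequence, it tends strongly to zero. In view of~\eqref{eq:cutoff} this would give $g=0$. So for $\eps>0$ we may assume $b_j\to b$, and we set $\zeta:=(0,b)$. For $\eps=0$ we set $\zeta:=0$.

In both cases the selfadjoint operators in parentheses converge strongly to $c^2W_\zeta^{-1}S_\eps W_\zeta$. Passing to the weak limit we get
$$
 W_\zeta g=c^2S_\eps A^*\big[|\cW_\zeta y|^{p-2}\cW_\zeta y\big].
$$
Since $g\ne0$, we have $c>0$ and $y\ne0$. Applying $A$ and multiplying by $c^{2/(p-2)}$ gives~\eqref{eq:general} for $u=c^{2/(p-2)}\cW_\zeta y$. \hfill$\square$

\subsection*{Proof of Proposition~\ref{prop:odd}}~

\smallskip
We use two known results. By~\cite{CHL}, if $\psi\ge0$ has compact support and lies in $L^q$ for some $q>2$, then
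$$
 \mathcal Q(f):=\|T_0f\|_4^4=\int_\R\|\e{\ii r\partial_x^2}f\|_{L^4(\R)}^4\psi(r)\dd r
$$
attains its maximum $P=\|T_0\|^4$ on the unit sphere of $L^2(\R)$. By Hudson's theorem~\cite{Hudson}, if the Wigner function
$$
 \mathrm{Wig}f(x,\xi):=\frac1\pi\int_\R f(x+s)\overline{f(x-s)}\,\e{-2\ii\xi s}\dd s
$$
of some $f\in L^2(\R)\setminus\{0\}$ is nonnegative everywhere, then $f$ is a Gaussian, i.e., the exponential of a complex quadratic polynomial. Let $f$ be a maximizer of $\mathcal Q$. Then $W_zf$ and $\cP W_zf$ are maximizers as well.

\smallskip
\textit{Case 1: $f$ is not a Gaussian.} A substitution shows $\langle W_zf,\cP W_zf\rangle=\pi\,\mathrm{Wig}f(-z)$. Replacing $f$ by a suitable $W_zf$ we may therefore assume $w:=\langle f,\cP f\rangle\in[-1,0)$. Put $u:=T_0f$ and $\tilde u:=T_0\cP f$. The Euler-Lagrange equation $T_0^*[|u|^2u]=Pf$ and its reflection give
$$
 \langle|u|^2u,\tilde u\rangle=\langle|\tilde u|^2\tilde u,u\rangle=Pw .
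$$
Squaring the identity $|u-\tilde u|^2=|u|^2+|\tilde u|^2-2\Real(\overline u\tilde u)$ we find
$$
 |u-\tilde u|^4\ge|u|^4+|\tilde u|^4-4(|u|^2+|\tilde u|^2)\Real(\overline u\tilde u).
$$
The odd function $f_1:=f-\cP f$ has $\|f_1\|^2=2(1-w)$, so
$$
 \frac{\mathcal Q(f_1)}{\|f_1\|^4}\ge\frac P2\cdot\frac{1-4w}{(1-w)^2}>\frac P2 .
$$
In the last step we used $1-4w-(1-w)^2=-w(2+w)>0$.

\smallskip
\textit{Case 2: $f$ is a Gaussian.} After applying some $W_z$ we may assume that $f$ is even. Let $f_1:=f'$, which is odd. For each $r$ the function $\phi:=\e{\ii r\partial_x^2}f$ is an even Gaussian, say $|\phi|^2=C\e{-sx^2}$, and $\e{\ii r\partial_x^2}f_1=\phi'$ is a multiple of $x\phi$. We have $\|x\phi\|_{L^4}^4=\frac3{16s^2}\|\phi\|_{L^4}^4$ and $\|x\phi\|^2=\frac1{2s}$. Thus $\|\phi'\|_{L^4}^4=\frac34\|f_1\|^4\|\phi\|_{L^4}^4$ for every $r$, and
$$
 \frac{\mathcal Q(f_1)}{\|f_1\|^4}=\frac34P>\frac P2 .
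$$
In both cases $f_1/\|f_1\|$ has the required property. \hfill$\square$

\end{document}
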